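\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\newcommand{\M}[1]{\left[\begin{smallmatrix*}[r]#1\end{smallmatrix*}\right]}
\newcommand{\T}{\mathrm{T}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title[Calabi-Yau threefolds with hypersurface Cox ring]
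{On Mauz's classification of\\ Calabi-Yau threefolds of Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of the classification of smooth
Calabi-Yau threefolds of Picard number two with a hypersurface Cox ring.
The relation need not be assumed spread.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proof of a classification result for
Calabi-Yau threefolds due to Mauz~\cite{Ma}. By a smooth Calabi-Yau
threefold we mean a smooth complex projective threefold $X$ with
trivial canonical class and
$h^1(X,\mathcal O_X)=h^2(X,\mathcal O_X)=0$.

Suppose that $K=\Cl(X)$ is finitely generated. One says that $X$ has a
\emph{hypersurface Cox ring} if its Cox ring is of the form
\[
R_g=\CC[T_1,\dots,T_r]/\langle g\rangle,
\]
where $g$ is $K$-homogeneous and the $T_i$ are $K$-prime in $R_g$ and
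generate it minimally. The degrees $w_i=\deg(T_i)$ and $\mu=\deg(g)$,
together with any ample class~$u$, are \emph{specifying data} of $X$.
They are considered up to isomorphism of $K$ and renumbering. The ring
is \emph{spread} if the Newton polytope of $g$ contains the exponents
of all monomials of degree $\mu$. This terminology goes back to the
work of Hausen, Laface and Mauz on Fano fourfolds~\cite{HLM}. For Cox
rings of anticanonical hypersurfaces in smooth toric Fano varieties,
see~\cite{AL,HLU,ALU}.

The following is \cite[Thm.~1.1]{Ma}, except that the first assertion
is made there only for spread Cox rings.

\begin{theorem}\label{thm:main}
Every smooth Calabi-Yau threefold $X$ of Picard number two with a
hypersurface Cox ring has specifying data in the table below. Here
$\Cl(X)=\ZZ^2\times\ZZ/3\ZZ$ for Numbers~2 and~7, and $\Cl(X)=\ZZ^2$
otherwise.

\begin{center}
\upshape\footnotesize
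\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.9}
\begin{tabular}[t]{rccc}
\toprule
No. & $[w_1,\dots,w_6]$ & $\mu$ & $u$\\ \midrule
1 & $\M{1&1&1&0&0&0\\0&0&0&1&1&1}$ & $(3,3)$ & $(1,1)$\\
2 & $\M{1&1&1&0&0&0\\0&0&0&1&1&1\\ \bar0&\bar1&\bar2&\bar0&\bar1&\bar2}$
  & $(3,3,\bar0)$ & $(1,1,\bar0)$\\
3 & $\M{1&1&1&1&0&0\\0&0&1&1&1&1}$ & $(4,4)$ & $(2,1)$\\
4 & $\M{1&1&1&3&0&0\\0&0&1&3&1&1}$ & $(6,6)$ & $(2,1)$\\
5 & $\M{1&1&1&0&0&-1\\0&0&0&1&1&1}$ & $(2,3)$ & $(1,1)$\\
6 & $\M{1&1&1&0&0&-2\\0&0&0&1&1&1}$ & $(1,3)$ & $(1,1)$\\
7 & $\M{1&1&1&0&0&-3\\0&0&0&1&1&1\\ \bar0&\bar1&\bar2&\bar1&\bar2&\bar0}$
  & $(0,3,\bar0)$ & $(1,1,\bar0)$\\
8 & $\M{1&1&1&0&0&-3\\0&0&0&2&3&1}$ & $(0,6)$ & $(1,1)$\\
9 & $\M{1&1&1&1&0&0\\-2&0&0&0&1&1}$ & $(4,0)$ & $(1,1)$\\
10 & $\M{1&1&1&3&0&0\\-2&0&0&0&1&1}$ & $(6,0)$ & $(1,1)$\\
11 & $\M{1&1&1&1&0&0\\0&0&0&1&1&1}$ & $(4,3)$ & $(2,1)$\\
12 & as in 11 & $(4,3)$ & $(1,2)$\\
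13 & $\M{1&1&1&3&0&0\\0&0&0&2&1&1}$ & $(6,4)$ & $(1,1)$\\
14 & $\M{1&1&1&3&0&0\\-1&0&0&1&1&1}$ & $(6,2)$ & $(1,1)$\\
15 & $\M{1&1&1&1&0&0\\-1&0&0&1&1&1}$ & $(4,2)$ & $(2,1)$\\
\bottomrule
\end{tabular}\quad
\begin{tabular}[t]{rccc}
\toprule
No. & $[w_1,\dots,w_6]$ & $\mu$ & $u$\\ \midrule
16 & as in 15 & $(4,2)$ & $(1,2)$\\
17 & $\M{1&1&1&1&0&0\\-2&0&0&1&1&1}$ & $(4,1)$ & $(2,1)$\\
18 & as in 17 & $(4,1)$ & $(1,2)$\\
19 & $\M{1&1&1&2&1&0\\0&0&0&1&1&1}$ & $(6,3)$ & $(3,1)$\\
20 & $\M{1&1&1&4&1&0\\0&0&0&2&1&1}$ & $(8,4)$ & $(3,1)$\\
21 & $\M{1&1&1&5&2&0\\0&0&0&2&1&1}$ & $(10,4)$ & $(3,1)$\\
22 & $\M{1&1&2&5&1&0\\0&0&0&2&1&1}$ & $(10,4)$ & $(3,1)$\\
23 & $\M{1&1&2&7&3&0\\0&0&0&2&1&1}$ & $(14,4)$ & $(4,1)$\\
24 & $\M{1&1&1&2&1&0\\-2&0&0&0&1&1}$ & $(6,0)$ & $(2,1)$\\
25 & $\M{1&1&1&1&3&0\\-2&0&0&0&1&1}$ & $(7,0)$ & $(4,1)$\\
26 & $\M{2&1&1&1&3&0\\-2&0&0&0&1&1}$ & $(8,0)$ & $(4,1)$\\
27 & $\M{1&1&2&5&1&0\\0&0&1&3&1&1}$ & $(10,6)$ & $(3,1)$\\
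28 & as in 27 & $(10,6)$ & $(3,2)$\\
29 & $\M{1&1&1&4&1&0\\-1&0&0&1&1&1}$ & $(8,2)$ & $(5,1)$\\
30 & $\M{1&2&1&1&1&0\\-1&-1&0&0&1&1}$ & $(6,0)$ & $(2,1)$\\
\bottomrule
\end{tabular}
\end{center}
\medskip

\noindent
Conversely, for each item and all $g$ in a non-empty Zariski open set
of polynomials of degree $\mu$, the ring $R_g$ is the spread
hypersurface Cox ring of a smooth Calabi-Yau threefold with these
specifying data. Threefolds belonging to different items are never
isomorphic.
\end{theorem}

The original proof, the only one we know of, sorts the $w_i$ by their
distribution on rays. This leads to seven parts, most of them with
subcases, and two of the parts are carried out only in the
thesis~\cite{MaTh}. That proof also uses the smoothness of threefold
flops, four factoriality criteria, a table of prime binomials and
Magma computations.

We sort the $w_i$ only by their position relative to $\mu$. Smoothness
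then becomes a condition on pairs and a condition on triples of
degrees, which serve for both directions of the theorem. They imply a
single divisibility relation, Lemma~\ref{lem:key}, which controls the
degrees and the torsion of $K$ together. They also show that the
monomials of degree $\mu$ span a four-dimensional lattice polytope, so
that one Lefschetz argument gives factoriality for all items. Besides
basic facts on Cox rings and toric varieties, we quote only Bertini's
theorems and the Lefschetz theorem of Ravindra and Srinivas~\cite{RS}.

Several ingredients have precedents. Testing smoothness on pairs and
triples of degrees is the method of~\cite{HLM,Ma}, and special cases of
our divisibility relation, without the torsion factor, occur throughout
the case analysis of~\cite{Ma}. Deducing factoriality from the part of
a hypersurface lying in the torus goes back to Dolgachev~\cite{Do}, and
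to Bechtold~\cite{Be} in the graded setting. Artebani and
Laface~\cite{AL} applied~\cite{RS} to Cox rings of hypersurfaces.

\tableofcontents

\section{Background on Cox rings}

A non-zero homogeneous non-unit of a $K$-graded domain is
\emph{$K$-prime} if, whenever it divides a product of homogeneous
elements, it divides a factor. The ring is \emph{$K$-factorial} if
every non-zero homogeneous non-unit is a product of $K$-primes. The Cox
rings we consider have dimension $3+2$, so $r=6$.

\begin{setting}\label{set}
Let $K=\ZZ^2\times\Gamma$ with $\Gamma$ finite of order $t$. A
\emph{configuration} consists of \emph{weights} $w_1,\dots,w_6\in K$
whose free parts $v_i=(x_i,y_i)\in\ZZ^2$ are non-zero, generate a
pointed two-dimensional cone and are numbered counter-clockwise. The
words \emph{below} and \emph{above} refer to this order of rays and are
meant strictly. Cones are taken in $K\otimes\QQ$, and we put
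\[
\varrho_i=\cone(w_i),\qquad [ij]=|\det(v_i,v_j)|.
\]
Weights on a common ray may be renumbered freely. To \emph{reverse} a
configuration means to reverse both the orientation and the numbering.

Let $g$ be homogeneous for $\deg(T_i)=w_i$, and let
$\bar X=V(g)\subseteq\CC^6$. For a set $I$ of indices, $g_I$ arises
from $g$ by setting $T_k=0$ for all $k\notin I$. The \emph{support} of
$z\in\bar X$ is $\{i;\ z_i\ne0\}$, and the corresponding weights
generate its \emph{orbit cone}. The one-dimensional orbit cones, called
\emph{walls}, cut $\cone(w_1,w_6)$ into closed two-dimensional
\emph{chambers}. For a chamber $\lambda$, the set
$\bar X^{ss}(\lambda)$ consists of the points whose orbit cone contains
a given $u\in\lambda^\circ$. It does not depend on $u$; see
\cite[Sec.~3.1.2]{ADHL}. We write $X(\lambda)$ for its quotient by
$\Spec\CC[K]$.
\end{setting}

Call $R_g$ a \emph{Cox presentation} if it is a normal $K$-factorial
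domain, the $T_i$ are pairwise non-associated $K$-primes in it, any
five weights generate $K$, and the \emph{moving cone}
$\cone(w_2,w_5)$ is two-dimensional. The following facts are standard;
see \cite[Secs.~3.2.1 and 3.3.1, Props.~3.3.2.9 and 3.3.3.2]{ADHL}.

\begin{proposition}\label{prop:std}
Let $R_g$ be a Cox presentation and $\lambda$ a chamber in its moving
cone.
\begin{enumerate}
\item $X(\lambda)$ is a normal $\QQ$-factorial projective threefold
with class group $K$, Cox ring $R_g$ and ample cone $\lambda^\circ$.
\item $X(\lambda)$ is smooth if and only if, for every
$z\in\bar X^{ss}(\lambda)$, the variety $\bar X$ is smooth at $z$ and
the $w_i$ with $z_i\neq0$ generate $K$.
\item The canonical class of $X(\lambda)$ is
$\deg(g)-w_1-\dots-w_6$.
\end{enumerate}
Every smooth projective threefold of Picard number two with
hypersurface Cox ring $R_g$ arises in this way.
\end{proposition}

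If $X=X(\lambda)$ is smooth, then $h^1(X,\mathcal O_X)=0$, because
$\Pic(X)$ is finitely generated. By (iii) and Serre duality, $X$ is
therefore Calabi-Yau if and only if $g$ has degree
\[
\mu:=w_1+\dots+w_6.
\]
We use this definition of $\mu$ for every configuration. As
$\mu\ne w_i$, a polynomial $g$ of degree $\mu$ has no linear terms. So
the $T_i$ give a basis of $\mathfrak m/\mathfrak m^2$, where
$\mathfrak m\subseteq R_g$ is spanned by the elements of non-zero
degree. In particular, they are pairwise non-associated and generate
$R_g$ minimally.

We use Bertini's theorems in the following form
\cite[Thm.~6.3]{Jo}: a general member of a base point free linear
system on a smooth irreducible complex variety is smooth, and it is
irreducible if the associated morphism has an image of dimension at
least two.

\begin{theorem}[{\cite[Thm.~1]{RS}}]\label{thm:RS}
Let $Z$ be a normal complex projective variety of dimension at least
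four, and $L$ an ample, base point free line bundle on $Z$. For $Y$ in
a dense open subset of $|L|$, the restriction $\Cl(Z)\to\Cl(Y)$ is an
isomorphism.
\end{theorem}

\section{Combinatorial constraints on the generator degrees}

Call an index or a weight \emph{central} if the weight lies on the ray
through $\mu$. A configuration has \emph{type} $(a,m,b)$ if $a$ weights
lie below $\mu$, $m$ are central and $b$ lie above $\mu$. Note that
$a,b\ge1$. We set
\[
A=\{1,\dots,a\},\qquad B=\{a+1,\dots,6\}.
\]

\begin{definition}
A configuration is \emph{admissible} if its type is one of
\[
(2,2,2),\quad(2,3,1),\quad(3,2,1),\quad(3,1,2),\quad(3,0,3)
\]
and the following conditions on pairs and triples hold.
\begin{itemize}
\item[(P)] For $i\in A$ and $j\in B$, we have
$\mu\in\ZZ w_i+\ZZ w_j$.
\item[(T)] If $i$ is a non-central index in one of $A,B$ and $j\ne k$
lie in the other, then $w_i,w_j,w_k$ generate $K$.
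\end{itemize}
We refer to an instance of the second condition as $\T(i;j,k)$.
\end{definition}

\begin{remark}\label{rem:ray}
The coefficients in (P) are unique and non-negative. So (P) says that
there is exactly one monomial of degree $\mu$ in $T_i,T_j$. If
$\varrho_j=\varrho_k$ has primitive generator $v$, then $\T(i;j,k)$
implies $|\det(v_i,v)|=1$.
\end{remark}

The first claim of the next lemma is essentially
\cite[Prop.~2.4]{HLM}.

\begin{lemma}\label{lem:walls}
Let $R_g$ be a Cox presentation with $\deg(g)=\mu$. Then $a,b\le3$. The
walls are the rays $\varrho_i$, except that the ray through $\mu$ is
not a wall when $m=1$.
\end{lemma}

\begin{proof}
Suppose $g\in\langle T_i,T_j\rangle$ with $i\neq j$. As $g$ is
irreducible and has no linear terms, $g|_{T_i=0}=T_jh$ with $h$
homogeneous and non-constant. Then $T_j$ and $h$ are non-zero in
$R_g/\langle T_i\rangle$ and have product zero, although $T_i$ is
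$K$-prime. Hence $g_{1234}$ and $g_{3456}$ are non-zero, which gives
$a,b\le 3$.

If $i$ is not central, then $g$ vanishes on the $i$-th axis, so
$\varrho_i$ is a wall. If $m\ge2$, then $g$ has a zero $z\ne0$
supported on central indices, so the ray through $\mu$ is a wall. If
$m=1$, we may assume that the type is $(3,1,2)$. Then $g_{1234}$ is a
non-zero multiple of a power of $T_4$, and the fourth axis meets
$\bar X$ only at the origin.
\end{proof}

\begin{proposition}\label{prop:adm}
In the situation of Proposition~\ref{prop:std}, let $X(\lambda)$ be
smooth and Calabi-Yau. Then the configuration or its reverse is
admissible.
\end{proposition}

\begin{proof}
Call a set $I$ of indices \emph{good} if $g_I$ has exactly one term or
the $w_i$, $i\in I$, generate $K$. If $g_I$ does not have exactly one
term, then $\bar X$ has a point with support $I$. Thus, by
Proposition~\ref{prop:std}~(ii), $I$ is good whenever
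$\cone(w_i;\ i\in I)$ meets $\lambda^\circ$. We claim that, for a
suitable orientation, the type is one of the five listed and every $I$
meeting both $A$ and $B$ is good.

Suppose $\mu\in\lambda$. Orient so that $\lambda^\circ$ contains the
classes slightly below $\mu$. Then $a\geq2$, since
$\lambda\subseteq\cone(w_2,w_5)$. If $m=1$, then $\mu\in\lambda^\circ$
by Lemma~\ref{lem:walls}, so both orientations qualify and we take the
one with $a=3$. The claim follows.

Suppose $\mu\notin\lambda$, and orient so that $\lambda$ lies below
$\mu$. Lemma~\ref{lem:walls} forces $a=3$ and
$\lambda=\cone(w_2,w_3)$. Only the sets $I$ with $I\cap A=\{3\}$ need
an argument. Since $g_{123}=0$, each of the pairs $w_1,w_3$ and
$w_2,w_3$ generates $K$. So $K=\ZZ^2$, and we may assume $w_3=(1,0)$
and $y_1=y_2=-1$. Smoothness of $\bar X$ at $(1,0,1,0,0,0)$ requires a
monomial $T_1^nT_3^sT_j$ in $g$ with $j\in B$. Its degree gives
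\[
y_j-n=y_4+y_5+y_6-2 .
\]
As $y_4,y_5,y_6\geq1$, both indices $k\in B\setminus\{j\}$ have
$y_k=1$, so that $w_3,w_k$ generate $K$. Also $n=0$, so that $g_{3j}$
has exactly one term. This proves the claim.

Goodness of pairs gives (P). If $\T(i;j,k)$ failed, then $g_{ij}$,
$g_{ik}$ and $g_{ijk}$ would each have exactly one term. This term
would be common to all three, hence involve only $T_i$, and $i$ would
be central.
\end{proof}

For an admissible configuration, choose oriented coordinates with
$v_a=(c,0)$, $c>0$. Then $y_i\le0$ on $A$ and $y_j\ge1$ on $B$. Put
\[
e=-\sum_{i\in A}y_i,\qquad p=\prod_{j\in B}y_j,\qquad
d=\sum_{j\in B}y_j-e .
\]
So $d>0$ is the second coordinate of $\mu$. We are still free to apply
shears $(x,y)\mapsto(x+ny,y)$.

\begin{lemma}\label{lem:key}
The $y_j$, $j\in B$, are pairwise coprime, and $tcp$ divides $d$.
\end{lemma}

\begin{proof}
The second coordinate maps $G=K/\ZZ w_a$ onto $\ZZ$ with a kernel $F$
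of order $tc$. Let $j\ne k$ lie in $B$. By $\T(a;j,k)$, the weights
$w_j,w_k$ generate $G$. Hence $y_j,y_k$ are coprime and
$y_kw_j-y_jw_k$ generates $F$. By (P), the numbers $d/y_j$ and $d/y_k$
are integers, and
\[
(d/y_j)\,w_j=\mu=(d/y_k)\,w_k\quad\text{in }G.
\]
Thus the integer $d/(y_jy_k)$ annihilates the generator of $F$ and is
divisible by $tc$. So each $y_j$ divides $d/(tc)$, and hence so does
their product.
\end{proof}

The sum of $n$ positive integers with product $p$ is at most $p+n-1$,
with equality if and only if at most one of them exceeds $1$. Therefore
\begin{equation}\label{eq:key}
tcp\ \le\ d\ \le\ p+5-a-e .
\end{equation}
For $a=3$, call the configuration \emph{flat} if $\varrho_2=\varrho_3$
and \emph{bent} otherwise.

\begin{corollary}\label{cor:flat}
An admissible configuration with $a=3$ has $e\le2$.
\begin{enumerate}
\item If it is flat, then $y_1=-e$, $y_2=0$, and $y_j=1$ for all
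non-central $j\in B$.
\item If it is bent, then $t=c=1$, $y_1=y_2=-1$, and $(y_4,y_5,y_6)$ is
a permutation of $(1,1,d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bound follows from \eqref{eq:key}, and (i) from $\T(j;2,3)$ and
Remark~\ref{rem:ray}. In (ii) we have $y_1,y_2\le-1$. So $e=2$ and
$tc=1$, and equality holds throughout~\eqref{eq:key}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Finding the candidates}
\label{sec:cand}

Let $X$ be as in the theorem. By Proposition~\ref{prop:adm}, we may
assume that its configuration is admissible. We keep the coordinates
chosen for Lemma~\ref{lem:key} and use Remark~\ref{rem:ray} without
further mention.

\subsection*{Part I: $a=2$}
The indices $3,4$ are central. By $\T(1;3,4)$ and $\T(2;3,4)$, we may
assume $v_1=(1,-e)$ and $v_2=(1,0)$, and that $\mu$ has free part
$(0,d)$. The $x_i$ sum to zero, and $\det(v_1,v_j)>0$ for $j\in B$.
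Thus
\begin{equation}\label{eq:two}
(x_3,\dots,x_6)=(0,0,-1,-1)\ \text{ or }\ (0,0,0,-2),
\qquad y_j>e|x_j|\ \ (j\in B).
\end{equation}
In this part, the map $(x,y)\mapsto(y+ex,x)$ leads to the coordinates
of the table, except for Numbers~3 and~4, where $(x,y)\mapsto(x+y,y)$
does.

Suppose that at least two of the $y_j$ exceed $1$. Let $q$ be one of
them and $q'=p/q$. Then $qq'\le d\le q+q'+2$, that is,
$(q-1)(q'-1)\le3$. Coprimality gives $\{q,q'\}=\{2,3\}$. So
$(y_3,\dots,y_6)$ is a permutation of $(1,1,2,3)$, and $6\mid d=7-e$
gives $e=1$. By \eqref{eq:two}, either $v_5=(-1,3)$ and $v_6=(-1,2)$,
which is Number~30, or $v_6=(-2,3)$, which is Number~24.

Otherwise $d=p+3-e$, so $p\mid 3-e$, and $e\le3$ by \eqref{eq:key}.
\begin{itemize}
\item If $e=0$, then $p\in\{1,3\}$, and $\T(j;1,2)$ gives $y_j=1$ for
non-central $j\in B$. The two options in \eqref{eq:two} yield
Numbers~3, 4 and Numbers~9, 10.
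\item If $e>0$, then \eqref{eq:two} forces $v_6=(-2,p)$ with
$p>2e\geq2$. Hence $e=3$ and $d=p$. By (P), the vector $(0,p)$ is an
integral combination of $(1,-3)$ and $(-2,p)$, which means
$p-6\mid 6$. By $\T(6;1,2)$, we have $3\nmid p$. So $p\in\{7,8\}$,
giving Numbers~25 and~26.
\end{itemize}

In all these cases $d/p$ divides $4$, so $t\mid4$. If $t$ were even,
then $(K/\ZZ w_2)\otimes\FF_2$ would have dimension at least two and be
spanned by any two of $w_3,\dots,w_6$. This is impossible, as $\FF_2^2$
has only three non-zero vectors. Hence $t=1$.

\subsection*{Part II: $a=3$ and $t>1$}
Here \eqref{eq:key} gives $(tc-1)p+e\le2$. So $c=1$, $e\le1$ and
$t\le3-e$. The ray $\varrho_3$ carries exactly $3-e$ weights. Any of
them may be numbered third, so all have free part $(1,0)$. They are
pairwise different by $\T(6;i,j)$, because $K$ needs three generators.
Hence $t=3-e$ and $p=1$, and these weights are all the elements
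$(1,0,\zeta)$ with $\zeta\in\Gamma=\FF_t$.

Write $w_j=(x_j,1,\zeta_j)$ for $j\in B$. For $j\neq k$, condition (T)
shows that $w_j-w_k$ is not a multiple of any $(1,0,\zeta)$ in
$K/tK=\FF_t^3$. This means $x_j\equiv x_k \pmod t$ and
$\zeta_j\ne\zeta_k$. In particular, $t=3$ and $e=0$. An automorphism of
$K$ fixing $w_1,w_2,w_3$ achieves $x_4=0$ and $\zeta_6=0$. Now
$0\ge x_5\ge x_6$, and $3+x_5+x_6\ge0$ because $\mu$ is not above
$w_4$. So $x_5=0$ and $x_6\in\{0,-3\}$, giving Numbers~2 and~7.

\smallskip
In the remaining parts, $K=\ZZ^2$.

\subsection*{Part III: type $(3,2,1)$}
By $\T(i;4,5)$, we may assume $\mu=(0,d)$ and $x_1=x_2=x_3=1$, so
$x_6=-3$. The polynomial $g|_{T_6=0}=g_{45}$ is a binary form of degree
$d/(y_4y_5)$ in $T_4^{y_5}$ and $T_5^{y_4}$, and its linear factors are
$K$-homogeneous. As $T_6$ is $K$-prime, $d=y_4y_5$. Now $p\mid d$ gives
$y_6=1$, and $\det(v_i,v_6)=1+3y_i>0$ for $i\in A$ gives $e=0$. Thus
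$y_4y_5=y_4+y_5+1$ and $\{y_4,y_5\}=\{2,3\}$. This is Number~8.

\subsection*{Part IV: type $(3,1,2)$}
By (P), we have $\mu=lw_4$ with an integer $l\ge2$. For $i\le3$ and
$j\ge5$, the group $K/\langle w_i,w_j\rangle$ is generated by $w_4$ due
to $\T(i;4,j)$, and $lw_4$ vanishes in it due to (P). Hence
\begin{equation}\label{eq:l}
[ij]\mid l\quad(i\le3,\ j\ge5),\qquad (l-1)v_4=v_1+v_2+v_3+v_5+v_6 .
\end{equation}

\emph{The flat case.} By Corollary~\ref{cor:flat}, we may assume
$v_6=(0,1)$ and $v_5=(x_5,1)$ with $x_5\ge0$. From $(l-1)y_4=2-e$ we
get $(e,l)=(0,2)$, $(0,3)$ or $(1,2)$. The numbers $x_i=[i6]$,
$i\le 3$, divide the prime $l$ and are pairwise coprime by
$\T(6;i,j)$. So they are $1,1,s$ in some order, with $s\in\{1,l\}$.
Taking $i$ with $x_i=s$ in $\T(i;4,6)$ and $\T(i;5,6)$, and using
\eqref{eq:l}, we obtain
\[
\gcd(s,x_4)=\gcd(s,x_5)=1,\qquad (l-1)x_4=s+2+x_5 .
\]
If $e=0$, then moreover $\det(v_4,v_5)>0$ means $x_5<s+2$.
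\begin{itemize}
\item $(e,l)=(0,2)$. Then $(s,x_5)$ is $(1,0)$, $(1,1)$, $(1,2)$,
$(2,1)$ or $(2,3)$. These are Numbers~13, 20, 21, 22 and~23.
\item $(e,l)=(0,3)$. Then $x_5$ is odd, prime to $s$ and less than
$s+2$, so $x_5=1$. For $s=3$ we would get $x_4=3$. So $s=1$, which is
Number~19.
\item $(e,l)=(1,2)$. Here $[15]=x_1+x_5\le2$. If $s=2$, then
$v_1=(1,-1)$, $v_5=(1,1)$ and $v_i=(2,0)$ for some $i\in\{2,3\}$,
contrary to $\T(5;1,i)$. So $s=1$ and $x_5\in\{0,1\}$, giving
Numbers~14 and~29.
\end{itemize}

\emph{The bent case.} Since $d=ly_4>y_4$, Corollary~\ref{cor:flat}
gives $y_4=1$, and we may assume $v_j=(0,1)$ and $v_k=(x_k,l)$, where
$\{j,k\}=\{5,6\}$. For $i=1,2$, the number $[ik]=lx_i+x_k$ lies between
$1$ and $l$. Hence $v_1=v_2$. Now $\T(j;1,2)$ and $\T(k;1,2)$ give
$[1j]=[1k]=1$, that is, $x_1=x_2=1$ and $x_k=1-l$. So \eqref{eq:l}
becomes $(l-1)(x_4+1)=3$, where $x_4=\det(v_4,v_j)>0$. Thus $l=x_4=2$,
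and $(x,y)\mapsto(2x+y,x+y)$ leads to the weights of Numbers~27 and~28.

\subsection*{Part V: type $(3,0,3)$}
The reversed configuration is admissible as well. Suppose that both are
bent. By Corollary~\ref{cor:flat}, there are $i\le2$ and $j\ge5$ with
$[i3]=[i4]=[3j]=[4j]=1$. The Pl\"ucker relation
\[
[i4][3j]=[i3][4j]+[ij][34]
\]
then gives $[ij][34]=0$, which is absurd. So we may assume that the
configuration is flat, and then $y_4=y_5=y_6=1$. If its reverse is
flat, then $v_4=v_5$. If its reverse is bent, then $[45]=[46]=1$, so
$v_5=v_6$. In both cases we shear to get $v_5=(0,1)$ and apply (T) to
the two equal weights. This yields
\[
v_1=(1,-e),\qquad v_2=v_3=(1,0),\qquad 0\le e\le2 .
\]
If the reverse is bent, then $v_4=(1,1)$, and we have the weights of
Numbers~11, 12 and 15 to~18. If it is flat, then by symmetry
$v_6=(-f,1)$ with $0\le f\le2$. From $\det(v_1,v_6)=1-ef>0$ we get
$e=0$, after reversing if necessary. These are Numbers~1, 5 and~6.

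\subsection*{The ample class}
By Lemma~\ref{lem:walls}, the moving cone of each configuration found
is a single chamber, except in the following cases, where it consists
of two.
\begin{itemize}
\item The configuration or its reverse is bent. These are the pairs
11/12, 15/16, 17/18 and 27/28, and the table lists a class from each
chamber.
\item The type is $(2,2,2)$. An automorphism of $K$ permutes the
weights and exchanges the chambers, namely $(x,y)\mapsto(y,x)$ for
Numbers~3 and~4, and $(x,y)\mapsto(x+y,-y)$ for Number~30.
\end{itemize}
Each listed $u$ is interior to a chamber of the moving cone. This
proves the first assertion of Theorem~\ref{thm:main}.

\section{Constructing Cox rings from admissible configurations}

In this section we fix an admissible configuration. If its type is
$(3,2,1)$, we assume that it is Number~7 or~8. Let $g$ be a general
polynomial of degree $\mu$. In particular, all monomials of degree
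$\mu$ occur in $g$, so $g$ is spread. Let $\hat Z\subseteq\CC^6$ be the
set of points whose support meets both $A$ and $B$, and put
$\hat X=\bar X\cap\hat Z$. By (P), the monomials of degree $\mu$ have
no common zero on $\hat Z$. So $\hat X$ is a smooth scheme by Bertini's
theorem.

\begin{proposition}\label{prop:cox}
The ring $R_g$ is a Cox presentation.
\end{proposition}

\begin{proof}
We have $\varrho_2\ne\varrho_5$, and any five weights generate $K$ by
(T).

\emph{Normality.} For $i\ne j$ there is a monomial of degree $\mu$
involving neither $T_i$ nor $T_j$. Indeed, if $\{i,j\}\neq A$, apply
(P) to a pair avoiding $i$ and $j$. If $\{i,j\}=A$, then $3$ is central
and (P) provides a power of $T_3$. Thus
$g\notin\langle T_i,T_j\rangle$. So $\bar X\setminus\hat X$, which lies
in $V(T_1,T_2)\cup V(T_5,T_6)$, has codimension at least two in
$\bar X$. By Serre's criterion, $R_g$ is normal. It admits a positive
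grading, so $\bar X$ is connected and $R_g$ is a domain.

\emph{The variables are $K$-prime.} Consider the polytope
\[
\Delta=\Bigl\{\nu\in\QQ^6_{\ge0};\ \sum\nu_iv_i=\sum v_i\Bigr\}.
\]
It contains $\mathbf 1=(1,\dots,1)$ and so has dimension four. The
$v_i$ in the support of a vertex are linearly independent, so this
support lies in a pair $\{i,j\}$ with $i\in A$ and $j\in B$. By (P),
every vertex is therefore the exponent of a monomial of degree $\mu$.
It follows that the monomials of degree $\mu$ not involving $T_i$ map
$(\CC^*)^5$ to projective space with an image of the same dimension as
the face $\Delta_i=\Delta\cap\{\nu_i=0\}$. They have no common factor.
So if $\dim\Delta_i\ge2$, Bertini's theorems show that $g|_{T_i=0}$ is
irreducible, and $T_i$ is prime in $R_g$.

If the weights other than $w_i$ occupy both sides of $\mu$, then
$\dim\Delta_i=3$. Otherwise $i=6$, $b=1$ and $\dim\Delta_6=m-1$. This
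leaves only $T_6$ in Numbers~7 and~8. For Number~8, we have
$g|_{T_6=0}=\alpha T_4^3+\beta T_5^2$, which is irreducible. For
Number~7, as observed in~\cite{Ma}, we have
$g|_{T_6=0}=\alpha T_4^3+\beta T_5^3$. The group $\Spec\CC[K]$ permutes
the three linear factors transitively up to scalars. So a homogeneous
polynomial divisible by one of them is divisible by all, and $T_6$ is
$K$-prime.

\emph{Factoriality.} Let $M$ be the kernel of $\ZZ^6\to K$,
$\nu\mapsto\sum\nu_iw_i$. We have seen that $\Delta-\mathbf 1$ is a
four-dimensional lattice polytope with respect to $M$. It defines a
projective toric fourfold $Z$ with an ample, base point free line
bundle, of which $g/(T_1\cdots T_6)$ is a general section. Let $Y$ be
its zero set. The group $\Cl(Z)$ is generated by the toric boundary
divisors. By Theorem~\ref{thm:RS}, the smooth affine variety
$Y\cap\Spec\CC[M]$ thus has trivial class group. Its coordinate ring
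$S$ is therefore factorial. This ring is the degree zero part of
$R'=R_g[T_1^{-1},\dots,T_6^{-1}]$.

We conclude with a graded form of Nagata's argument. Let $N$ be the set
of homogeneous elements of $R_g$ divisible by no $T_i$. As the $T_i$
are non-associated $K$-primes, $N$ is a monoid, and the monoids of
non-zero homogeneous elements of $R_g$ and $R'$ are
$\ZZ_{\ge0}^6\times N$ and $\ZZ^6\times N$. Since $R'$ has a unit in
every degree, $N/\CC^*\cong(S\setminus\{0\})/S^*$. This is a free
commutative monoid, so $R_g$ is $K$-factorial.
\end{proof}

\begin{proposition}\label{prop:smooth}
The threefold $X(\lambda)$ is smooth and Calabi-Yau if
\begin{enumerate}
\item $\lambda$ is the chamber containing $\cone(w_a,w_{a+1})$, or
\item the configuration is bent and $\lambda=\cone(w_2,w_3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\deg(g)=\mu$, it suffices to check the criterion of
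Proposition~\ref{prop:std}~(ii).

In case (i), $\bar X^{ss}(\lambda)=\hat X$ is smooth. Let $I$ be the
support of a point of $\hat X$. If $I$ contained no triple covered by
(T), then either $I$ would be a pair, or $I\cap B$ would be a single
central index. In both cases $g_I$ has exactly one term by (P), so it
cannot vanish at the point. Hence the $w_i$, $i\in I$, generate $K$.

In case (ii), a point $z\in\bar X^{ss}(\lambda)$ outside $\hat X$ has
$z_4=z_5=z_6=0$, $z_3\ne0$ and $z_i\ne0$ for some $i\le2$. By
Corollary~\ref{cor:flat}, the weights $w_i,w_3$ generate $K$, and
$y_j=d$ for some $j\in B$. So (P) gives $\mu=nw_3+w_j$ with $n\ge0$.
The only monomial of degree $nw_3$ in $T_1,T_2,T_3$ is $T_3^n$. Hence
$\partial g/\partial T_j(z)$ is a non-zero multiple of $z_3^n$, and
$\bar X$ is smooth at $z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Verification}

\subsection*{Existence}
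We check that the listed configurations are admissible, keeping the
numbering of the table. Numbers 3, 4, 9, 10, 24, 25, 26 and 30 are read
in reverse, so that $A=\{5,6\}$. For all others, $A=\{1,2,3\}$.

First let $K=\ZZ^2$. The next table shows the matrix
$([ij])_{i\in A,\,j\in B}$ row by row, with one digit for each entry.

\begin{center}
\small
\begin{tabular}{lll}
\toprule
No. & $([ij])$ & expressions for $\mu$\\ \midrule
1, 5, 6, 11, 12, 19 & 111/111/111 & \\
8 & 231/231/231 & \\
13, 20, 21 & 211/211/211 & \\
14 & 411/111/111 & \\
15, 16 & 211/111/111 & $w_1+3w_4$\\
17, 18 & 311/111/111 & $w_1+3w_4$\\
22 & 211/211/422 & $3w_3+4w_5$,\ \ $5w_3+4w_6$\\
23 & 211/211/422 & $w_3+4w_5$,\ \ $7w_3+4w_6$\\
27, 28 & 311/311/112 & $5w_3+w_6$\\
29 & 521/111/111 & $3w_1+5w_5$\\ \midrule
3, 9 & 1111/1111 & \\
4, 10 & 1113/1113 & \\
24 & 3112/1112 & $2w_1+4w_5$\\
25 & 7111/1111 & $w_1+2w_5$\\
26 & 8111/2111 & $w_1+2w_5$,\ \ $4w_1+8w_6$\\
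30 & 2311/1211 & $3w_1+3w_5$,\ \ $2w_2+2w_5$,\ \ $3w_2+3w_6$\\
\bottomrule
\end{tabular}
\end{center}

Condition (P) is trivial if $[ij]=1$. It also holds if $j$ is central,
since in every item $\mu$ is an integral multiple of each central
weight. The last column covers all other pairs.

Three vectors generate $\ZZ^2$ if and only if their three minors have
no common prime divisor. The entries of each row and of each
non-central column are pairwise coprime, with two exceptions: the row
$i=3$ of Numbers~22 and~23, and the column $j=1$ of Number~26. There
the entries are powers of $2$, while the remaining minors are odd.
Indeed, $([45],[46],[56])$ is $(3,5,1)$ for Number~22 and $(1,7,3)$ for
Number~23, and $[56]=3$ for Number~26. This proves (T).

For Numbers~2 and~7, we have $[ij]=1$ for all $i\in A$, $j\in B$. So
$\langle w_i,w_j\rangle$ is a complement of $\Gamma$ and contains $3K$.
As $\mu\in3K$, we obtain (P). Modulo $3K$, two weights from the same
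set $A$ or $B$ differ by a generator of $\Gamma$. This gives (T).

Now Propositions~\ref{prop:cox} and~\ref{prop:smooth} apply. By the
description of the chambers at the end of Section~\ref{sec:cand},
Numbers~12, 16, 18 and~27 fall under
Proposition~\ref{prop:smooth}~(ii). The first three have to be reversed
for this, which preserves admissibility in type $(3,0,3)$. All other
items fall under Proposition~\ref{prop:smooth}~(i), up to the symmetry
in type $(2,2,2)$. This proves the second assertion of
Theorem~\ref{thm:main}.

\subsection*{Distinguishing the items}
An isomorphism of threefolds induces an isomorphism of class groups
which respects the ample cones and lifts to the Cox rings. It respects
the weights with their multiplicities, since these are the degrees of
$\mathfrak m/\mathfrak m^2$, and hence it respects $\mu$. So the
numbers of weights on the successive rays, read in either direction,
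and the sum $\sigma=\sum_{i<j}[ij]$ are invariants of $X$.

\begin{center}
\small
\begin{tabular}{lll}
\toprule
weights per ray & No. & $\sigma$\\ \midrule
$3+3$ & 1, 2 & 9, 9\\
$2+2+2$ & 3, 4 & 12, 20\\
$3+2+1$ & 5, 6, 7, 8 & 11, 13, 15, 33\\
$1+3+2$ & 9, 10 & 14, 22\\
$3+1+2$ & 11/12, 13 & 11, 18\\
$1+2+1+2$ & 14, 15/16, 17/18 & 20, 14, 17\\
$3+1+1+1$ & 19, 20, 21, 22, 23 & 13, 19, 20, 25, 27\\
$1+3+1+1$ & 24, 25, 26 & 21, 23, 25\\
$2+1+1+1+1$ & 27/28 & not needed\\
$1+2+1+1+1$ & 29 & not needed\\
$1+1+2+1+1$ & 30 & not needed\\
\bottomrule
\end{tabular}
\end{center}

Numbers~1 and~2 have different class groups. In each of the pairs
11/12, 15/16, 17/18 and 27/28, the class $\mu$ is ample for exactly one
member, namely for 11, 15, 17 and~28. This completes the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
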